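# Three Increments and a Gambler's Ruin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janson and Knuth proved that a random permutation of $n$ elements, after $h$-sorting and $g$-sorting with $h$ prime to $g$, has $\psi(h,g)\,n+O(g^3h^2)$ inversions on the average. We derive their theorem from two short lemmas. One compares a set of array positions with its translate, and the other is a gambler's ruin. A supplementary variance estimate lowers the error to $g^3h^{3/2}$, as they conjectured. Hence shellsort with three suitable increments has average running time $O(n^{3/2})$.

&nbsp;

To $h$-sort an array $(X_0,\ldots,X_{n-1})$ is to apply straight insertion to each of the subarrays $(X_k,X_{k+h},X_{k+2h},\ldots)$ for $0\le k<h$. Shellsort with increments $(h,g,1)$ does this for $h$, then for $g$, and finally for $1$ [4, §5.2.1]. The average cost of the last pass is governed by $I_n(h,g)$, the average number of inversions that the first two passes leave in a random permutation.

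Yao [7] showed that $I_n(h,g)$ is asymptotically proportional to $n$ when $h$ and $g$ are fixed and relatively prime. Janson and Knuth [3] expressed the constant of proportionality as

$$\psi(h,g)=\frac12\sum_{d=1}^{g-1}\mathrm E\,\bigl|Z_d-\lfloor hd/g\rfloor\bigr|,\tag{0.1}$$

where $Z_d$ is binomial with parameters $(h-1,d/g)$. Their main theorem states that $I_n(h,g)=\psi(h,g)\,n+O(g^3h^2)$, uniformly in $g$, $h$, and $n$. We will prove it in the explicit form

$$\bigl|I_n(h,g)-\psi(h,g)\,n\bigr|\le g^3h^2/6.\tag{0.2}$$

The proof in [3] counts inversions between pairs of sorted lists by nested inductions. It then shows by Fourier analysis that certain residues are nearly uniform, and makes them exactly uniform by a coupling obtained from network flows. The closest later argument is a lemma of Wei [6, §3], which yields the theorem when $h$ divides $n$ and $g<n$. It is more compact than the original. But it distinguishes the two ends of an inversion, needs a separate averaging identity to find the offset $\lfloor hd/g\rfloor$, and retains the Fourier estimate and its integration.

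We keep the plan of Janson and Knuth, which is to mark one key, condition on its value, and compare residues with uniform ones. Both of the laborious steps are replaced. The inversions of the marked key, offset included, come from one translation identity, with no induction and no cases. Near uniformity comes from the length of a fair game, with no transforms and no integrals to evaluate. The only outside fact needed is that a fair game with unit stakes, begun with fortune $u$ and stopped at $0$ or $g$, has expected duration $u(g-u)$ [2, §XIV.3].

Section 1 gives the translation identity and section 2 the game. Section 3 combines them, completing the proof of (0.2).

The remaining sections are supplements. Section 4 obtains the error bound $O(g^3h^{3/2})$ conjectured in [3, §10]. Section 5 recovers the $O(n^{23/15})$ running time of [3], which is still the three-pass bound quoted in the recent paper [1], and improves it to $O(n^{3/2})$. Section 6 notes what is left open.

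**1. Translating a set.** Throughout, $g$ and $h$ are relatively prime positive integers of any size, and the keys are distinct. The positions congruent to $k$ modulo $h$ form *chain* $k$, and those congruent to $j$ modulo $g$ form *list* $j$. We imagine that positions $n,n+1,\ldots$ hold the key $+\infty$, which never moves.

For example, let $h=4$, $g=3$, $n=12$, and suppose the first pass has produced

$$(3,1,6,2,8,4,9,7,11,5,12,10).$$

The second pass turns this into

$$(2,1,4,3,7,6,5,8,10,9,12,11).$$

Call a key large if it is at least 5. In the first array, the four chains have their first large keys in positions $4,9,2,7$. In the second, the three lists have theirs in positions $6,4,5$. We will see that the former numbers, taken modulo $g$, determine the differences of the latter.

In general, fix a threshold $t$, and call a key *small* if it is less than $t$ and *large* otherwise. Let chain $k$ initially contain $Y_k$ small keys, for $0\le k<h$. After the first pass its large keys occupy positions $P_k,P_k+h,P_k+2h,\ldots$, where

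$$P_k=k+hY_k.\tag{1.1}$$

After the second pass, let the large keys of list $j$ occupy positions $T_j,T_j+g,T_j+2g,\ldots$; subscripts of $T$ are read modulo $g$. For $0<d<g$ put

$$Q_{jd}=\#\{\,k: P_k\equiv j+h,\ j+2h,\ \ldots,\ \text{or } j+dh \pmod g\,\}.\tag{1.2}$$

The $d$ residues named here differ from each other and from $j$, since $h$ is prime to $g$.

**Lemma 1.** *For all $j$ and for $0<d<g$,*

$$T_j-T_{j+dh}=g\,Q_{jd}-dh.\tag{1.3}$$

**Proof.** Let $B$ be the set of positions that hold large keys between the two passes. Then $B$ is the disjoint union of its translate $B+h$ and the set $\{P_0,\ldots,P_{h-1}\}$.

Count the members of these sets that are congruent to $j+h$ modulo $g$, up to a sufficiently large bound. The second pass only rearranges each list. So $B$ has as many such members as the progression $T_{j+h},T_{j+h}+g,\ldots$, and $B+h$ has as many as the progression $T_j+h,T_j+h+g,\ldots$. Subtraction gives

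$$Q_{j1}=(T_j+h-T_{j+h})/g.$$

Now add these equations for $j,\ j+h,\ \ldots,\ j+(d-1)h$. ∎

Write $y^+=\max(y,0)$ and $f_d(r)=(r-\lfloor hd/g\rfloor)^+$.

**Corollary.** *Let $x$ be a key that starts in chain $c$, and take $t=x$ and $j=P_c$. After both passes, the number of greater keys that precede $x$ is*

$$\sum_{d=1}^{g-1}f_d(Q_{jd}).\tag{1.4}$$

**Proof.** Since $x$ is the least large key, the first pass moves it to position $P_c$, in list $j$, and the second moves it to position $T_j$. The other lists are those numbered $j+dh$ for $0<d<g$. List $j+dh$ has $\lceil(T_j-T_{j+dh})/g\rceil^+$ large keys before position $T_j$, and this equals $f_d(Q_{jd})$ by (1.3). ∎

In the example, $x=5$ has $j\equiv0$, $Q_{01}=2$, and $Q_{02}=3$. Thus (1.4) is $(2-1)+(3-2)=2$, accounting for the keys 7 and 6.

Lemma 1 is a form of [3, Lemma 1]. Comparing large positions with their translates is also a familiar way to see that a pass preserves the order made by earlier passes; see [1, §2], for instance.

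**2. Tossing coins.** Let $Y$ be the number of keys less than $t$ among $m$ keys drawn independently and uniformly from $[0,1]$. We measure the distance of $Y\bmod g$ from uniformity by

$$\delta_m(t)=\max_{H\subseteq\{0,\ldots,g-1\}}\bigl|\Pr[Y\bmod g\in H]-|H|/g\bigr|.\tag{2.1}$$

The next proof joins two classical devices: the gambler's-ruin coupling for walks on a cycle (compare [5, §5.3]), and Bayes's observation that a binomial variable with a uniformly random success probability is uniform.

**Lemma 2.** *For all $m\ge0$,*

$$\int_0^1\delta_m(t)\,dt\le\frac{g^2}{6(m+1)}.\tag{2.2}$$

**Proof.** Replacing $Y$ by $m-Y$ shows that $\delta_m(t)=\delta_m(1-t)$, so it suffices to average over $0\le t\le\frac12$. Call a key a *head* if it is below $t$ and a *tail* if it is above $1-t$, and discard the others. The $M$ keys that remain are independent fair tosses, with $Y$ heads among them. Extend them to an infinite sequence of fair tosses; this sequence is independent of $M$.

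A gambler starts with an independent fortune $U$, uniform on $\{0,\ldots,g-1\}$. He loses 1 on each head and wins 1 on each tail, until his fortune is $0$ or $g$. The number $\tau$ of tosses he uses has mean $\mathrm E\,U(g-U)=(g^2-1)/6$.

Turn those $\tau$ coins over, and let $Y'$ be the new number of heads among the first $M$. Whether a coin is turned depends only on $U$ and the earlier tosses, so the new sequence is still fair when $U$ and $M$ are given. Hence $Y'$ is independent of $U$, and $U+Y'$ is uniform modulo $g$. If $\tau\le M$, then $U+Y'-Y$ is the gambler's final fortune, so $Y\equiv U+Y'\pmod g$. Therefore

$$\delta_m(t)\le\Pr[M<\tau].$$

Now let $t$ be uniform on $[0,\frac12]$. Then $t$ and the distances of the $m$ keys from the nearer end of $[0,1]$ are $m+1$ independent, identically distributed numbers, and $M$ counts those below $t$. So $M$ is uniform on $\{0,\ldots,m\}$. It is also independent of $\tau$, whence $\Pr[M<\tau]\le\mathrm E\,\tau/(m+1)$. ∎

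**3. The average count.** We first match (0.1) with the corollary. The variable $Z_{g-d}$ is distributed as $h-1-Z_d$, and $\lfloor h(g-d)/g\rfloor=h-1-\lfloor hd/g\rfloor$ because $g$ does not divide $hd$. Thus

$$\mathrm E\,f_d(Z_d)+\mathrm E\,f_{g-d}(Z_{g-d})=\mathrm E\,\bigl|Z_d-\lfloor hd/g\rfloor\bigr|,$$

and summing over $d$ gives

$$\psi(h,g)=\sum_{d=1}^{g-1}\mathrm E\,f_d(Z_d).\tag{3.1}$$

From now on the keys $X_0,\ldots,X_{n-1}$ are independent and uniform on $[0,1]$, so that their order is a random permutation. Chain $k$ contains $m_k\ge\lfloor n/h\rfloor$ of them.

**Theorem 1** (Janson and Knuth). *If $h$ and $g$ are relatively prime, then for every $n\ge1$,*

$$\bigl|I_n(h,g)-\psi(h,g)\,n\bigr|\le g^3h^2/6.$$

**Proof.** The number of inversions is the sum of (1.4) over the $n$ keys. Fix $d$ and a key $X_l$, which starts in chain $c$, say. Condition on all the keys of that chain. This determines $t=X_l$ and $j=P_c$, and chain $c$ contributes nothing to $Q_{jd}$.

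The counts $Y_k$ for $k\ne c$ are now independent binomial variables with parameters $(m_k,t)$. Since $h$ is invertible modulo $g$, chain $k$ contributes to $Q_{jd}$ just when $Y_k\bmod g$ lies in a certain set of $d$ residues. The probability $p_k$ of this event satisfies $|p_k-d/g|\le\delta_{m_k}(t)$.

Take independent uniform variables $V_k$ on $[0,1]$, and let brackets denote indicators. We can realize $Q_{jd}$ as $\sum_{k\ne c}[V_k<p_k]$ and $Z_d$ as $\sum_{k\ne c}[V_k<d/g]$. Call their difference $D$. Since $|f_d(r)-f_d(r')|\le|r-r'|$, we have

$$\bigl|\mathrm E\,f_d(Q_{jd})-\mathrm E\,f_d(Z_d)\bigr|\le\mathrm E\,|D|\le\sum_{k\ne c}|p_k-d/g|\le\sum_{k\ne c}\delta_{m_k}(t).\tag{3.2}$$

Remove the conditioning. The value $t$ is uniform and $m_k+1>n/h$, so Lemma 2 bounds the mean of the last sum by $g^2h^2/(6n)$. Sum over the $n$ choices of $l$ and the $g-1$ choices of $d$, and use (3.1). ∎

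**4. Cancellation.** In (3.2) we bounded the terms of $D$ one at a time. But they are independent, and their means nearly cancel, so a factor of $\sqrt h$ can be saved.

**Lemma 3.** *If $t$, $j$, and $d$ are fixed and all $n$ keys are random, then $|\mathrm E\,Q_{jd}-hd/g|<1$.*

**Proof.** Let $q_i$ be the probability that position $i$ holds a small key after the first pass. If $i=k+yh$ with $0\le k<h$, then $q_i=\Pr[Y_k>y]$. The chain lengths satisfy $m_0\ge m_1\ge\cdots\ge m_{h-1}\ge m_0-1$. Consequently

$$\Pr[Y_0>y]\ge\cdots\ge\Pr[Y_{h-1}>y]\ge\Pr[Y_0>y+1],$$

that is, $q_0\ge q_1\ge q_2\ge\cdots$.

For $0\le a<g$, counting the small keys of list $a$ gives $\mathrm E\,T_a=a+g(q_a+q_{a+g}+\cdots)$. Hence for $0\le a<b<g$,

$$\mathrm E\,(T_a-T_b)=(a-b)+g\,(q_a-q_b+q_{a+g}-q_{b+g}+\cdots).$$

The alternating sum lies in $[0,1]$, so $|\mathrm E\,(T_a-T_b)|<g$. Now apply (1.3). ∎

We also need the standard submultiplicativity of distance from uniformity (compare [5, §4.4]).

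**Lemma 4.** *If $m\ge2s$, then $\delta_m(t)\le2\delta_s(t)^2$.*

**Proof.** Let $\mu_m$ be the distribution of $Y\bmod g$ in (2.1), and let $\nu$ be uniform, so that $\|\mu_m-\nu\|_1=2\delta_m(t)$. The cyclic convolution of $\nu$ with any probability distribution is $\nu$. Therefore

$$\mu_m-\nu=(\mu_s-\nu)*(\mu_s-\nu)*\mu_{m-2s},$$

and we can use $\|\alpha*\beta\|_1\le\|\alpha\|_1\|\beta\|_1$. ∎

**Theorem 2.** *If $h$ and $g$ are relatively prime, then for every $n\ge1$,*

$$\bigl|I_n(h,g)-\psi(h,g)\,n\bigr|\le g^3h^{3/2}.$$

**Proof.** We improve the bound on $\mathrm E\,|D|$ in (3.2), under the same conditioning. Put $\Delta=\sum_{k\ne c}|p_k-d/g|$. The independent terms of $D$ have mean squares $|p_k-d/g|$, so $\operatorname{Var}D\le\Delta$. Also $|\mathrm E\,D|\le\Delta$.

For the given $t$ and $j$, Lemma 3 says that $\bigl|\sum_{k=0}^{h-1}(p_k-d/g)\bigr|<1$. Here $p_k$ has its previous value for $k\ne c$, and $p_c$ is the corresponding probability for a freshly drawn chain $c$. Dropping the term $k=c$ gives $|\mathrm E\,D|<2$. Thus

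$$\mathrm E\,D^2=\operatorname{Var}D+(\mathrm E\,D)^2\le3\Delta.\tag{4.1}$$

Let $s=\lfloor n/(2h)\rfloor$. Every $m_k$ is at least $2s$, so $\Delta\le2h\,\delta_s(t)^2$ by Lemma 4. The Cauchy–Schwarz inequality now yields

$$\mathrm E\,|D|\le\sqrt{6h}\;\delta_s(t).\tag{4.2}$$

Since $s+1>n/(2h)$, Lemma 2 bounds the mean of the right side by $\sqrt{6h}\,g^2h/(3n)<g^2h^{3/2}/n$. Sum over $l$ and $d$ as before. ∎

**5. All three passes.** A pass takes time $O(n)$ plus a constant times the number of inversions within the subarrays it sorts. Rough estimates suffice for the first two passes; finer ones appear in [7] and [3, §9].

**Theorem 3.** *If $h$ and $g$ are relatively prime, the average running time of $(h,g,1)$-shellsort is*

$$O\bigl(n^2/h+n^{3/2}h^{1/2}/g+hn+gh^{1/2}n+g^3h^{3/2}\bigr).\tag{5.1}$$

**Proof.** Each key shares its chain with fewer than $n/h$ others, so the first pass meets at most $n^2/h$ inversions.

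For the second pass, take a key $x$ from chain $c$ and put $t=x$. When the pass begins, $x$ is in position $P_c$. The greater keys of chain $k\ne c$ that precede $x$ in its list have positions in $[P_k,P_c)$, all congruent modulo $gh$. Their number is at most

$$|P_c-P_k|/(gh)+1\le|Y_c-Y_k|/g+2.$$

Given $t$, the counts $Y_c$ and $Y_k$ are independent binomial variables with parameters $(m_c-1,t)$ and $(m_k,t)$. Their means differ by at most 2, and their variances are $O(n/h+1)$. So $\mathrm E\,|Y_c-Y_k|=O(\sqrt{n/h}+1)$. Summing over $k$ and $x$ gives $O(n^{3/2}h^{1/2}/g+hn)$.

Finally, $Z_d$ has variance at most $h/4$, and its mean is within 1 of $\lfloor hd/g\rfloor$. Hence $\psi(h,g)\le\frac12g(\frac12\sqrt h+1)\le g\sqrt h$, and Theorem 2 bounds the third pass. ∎

**Corollary.** *For relatively prime $h$ and $g$, the average running time is $O(n^{23/15})$ if $h=\Theta(n^{7/15})$ and $g=\Theta(n^{1/5})$. It is $O(n^{3/2})$ if $h=\Theta(n^{1/2})$ and $g=\Theta(n^{1/4})$, for example if $g=\lceil n^{1/4}\rceil$ and $h=g^2+1$.*

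**Proof.** Substitute in (5.1). ∎

The first assertion, due to Janson and Knuth, does not need section 4. Using Theorem 1 instead of Theorem 2 changes the last term of (5.1) to $g^3h^2$, which is $O(n^{23/15})$ for those increments.

**6. The sign of the error.** Janson and Knuth made a second conjecture in [3, §10], that $I_n(h,g)\le\psi(h,g)\,n$ whenever $h$ and $g$ are relatively prime. It is not settled here, because (3.2) takes absolute values and so loses the sign.
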